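\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\bd}{bd}

\begin{document}

\title{A theorem of the complement beyond o-minimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Consider an expansion of the real field by continuous functions in which an existential formula defines an infinite subset of the line without interior. It defines the integers if and only if some such subset has positive Assouad dimension.
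\end{abstract}

\section{Introduction}

Let $\cF$ be a set of continuous functions $\R^n\to\R$, where $n$ may vary, and let $\cR$ be the expansion of $(\R,<,+,\cdot)$ by the functions in $\cF$. This covers all expansions by closed sets, since a closed set can be replaced by its distance function. We call a subset of $\R^n$ \emph{existential} if it is defined in $\cR$ by an existential formula with parameters, and \emph{thin} if it is existential and has empty interior. For $S\subseteq\R$ put
$$
Q(S):=\Big\{\frac{a-b}{c-d} \ : \ a,b,c,d\in S,\ c\neq d\Big\}.
$$
If $\cR$ defines $\Z$, then it defines every projective set. Our main result is that existential formulas decide whether this happens.

\begin{thmA} Suppose that some thin subset of $\R$ is infinite. Then the following are equivalent:
\begin{itemize}
\item[(i)] $\cR$ does not define $\Z$,
\item[(ii)] every thin subset of $\R$ has Assouad dimension $0$,
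\item[(iii)] there is no thin $S\subseteq\R$ such that $Q(S)$ is dense in $\R$,
\item[(iv)] every definable subset of $\R$ has interior or is nowhere dense.
\end{itemize}
\end{thmA}

Hieronymi's definable Baire Category Theorem \cite{baire} removed a hypothesis from the work of Fornasiero and Servi \cite{fs} on Wilkie's theorem of the complement \cite{wilkie}. It was followed by the dichotomy of \cite{fh}: a definably complete field either defines a discrete subring, or every definable image of a definable discrete set is nowhere dense. The dichotomy does not say on which side a given structure lies. On one side, \cite{discrete,hm} exhibit sets that force $\Z$ to be definable, and the implication (i)$\Rightarrow$(ii) is due to Hieronymi and Miller \cite{hm}. To show that $\Z$ is \emph{not} definable, however, one has had to analyze formulas of arbitrary complexity, usually by eliminating quantifiers.

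The point of Theorem A is the converse (ii)$\Rightarrow$(i). The obstruction found in \cite{hm} is the only one, and it is visible before any quantifiers alternate. The closest earlier result is that of Friedman and Miller \cite{fm}. They treat an o-minimal structure together with a subset $E$ of the line, in terms of the images of the powers of $E$ under the functions of the o-minimal structure. See also \cite[Theorem B]{fhw} and \cite[Theorem 2.10]{walsberg}, which concern totally disconnected sets and subsets of the line. Theorem A allows sets of any dimension and needs no o-minimal structure in the background. The implication (i)$\Rightarrow$(iv), which we obtain on the way, is what \cite[Conjecture 1]{walsberg} predicts for fields.

We prove nothing when all thin subsets of $\R$ are finite. This restriction is mild. If $\cR$ is not o-minimal, then an infinite thin set can be obtained by adding one definable function to $\cF$ (see Fact \ref{ms}).\\

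Theorem A follows from a description of the definable sets. Let $\cR^{\natural}$ be the smallest expansion of $\cR$ in which every union of connected components of a definable set is definable. In particular, $\cR^\natural$ defines all subsets of any totally disconnected definable set. Such expansions were studied in \cite{fm}, and for d-minimal structures by Fujita \cite{fujita}.

\begin{thmB} Suppose that some thin subset of $\R$ is infinite and that (i)--(iv) hold. Then for every $A\subseteq\R^n$ definable in $\cR^{\natural}$ there is a thin set $B\subseteq \R^n$ whose closure contains the boundary of $A$.
\end{thmB}

For smooth functions it is enough to look at isolated solutions of equations. A \emph{term function} is a composition of real polynomials and functions in $\cF$. Suppose that $\cF$ consists of $C^\infty$ functions and is closed under partial derivatives. If the coordinates of $G:\R^m\to\R^m$ are term functions, we call
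$$
\{z_1 \ : \ z\in\R^m,\ G(z)=0,\ \det G'(z)\neq 0\}
$$
a \emph{Khovanskii set}.

\begin{thmC} Let $\cF$ consist of $C^\infty$ functions and be closed under partial derivatives, and suppose that some Khovanskii set is infinite. Then the boundary of every definable subset of $\R$ is contained in the closure of a Khovanskii set. Moreover, $\cR$ defines $\Z$ if and only if some Khovanskii set is dense in $\R$.
\end{thmC}

Wilkie \cite{wilkie} derives o-minimality from uniform finiteness for quantifier-free formulas in smooth functions. Theorem C plays the same role for structures that are not o-minimal. In Section 5 we deduce a criterion for d-minimality and a criterion for two structures to define $\Z$ jointly. We also show that there is an absolute bound on the number of quantifier alternations needed to define $\Z$.\\

Here is the idea of the proof. Wilkie approximates the boundary of a projection by critical points, and then constructs a cell decomposition. Critical points are not available for continuous functions, and finite cell decompositions do not exist here. We only ask that each point of a set be separated from each point of its complement by part of one fixed thin set. This property is symmetric, so complements cost nothing. For projections we replace vertical tangents by short vertical chords. Their existence comes from a planar argument of the kind used by Hopf \cite{hopf}, and the Kuratowski-Ulam Theorem shows that chords of generic length are rare. We do not know whether Theorem A extends to arbitrary definably complete fields.

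\subsection*{Notation} Definability is always with parameters, and refers to $\cR$ unless another structure is named. The closure and the boundary of $X\subseteq\R^n$ are $\overline X$ and $\bd(X)$, and $|x|$ is the Euclidean norm. The fiber of $X\subseteq\R^m\times\R^n$ over $a\in\R^m$ is $X_a$. For $S,T\sub\R$ we write $S-T$ for the set of differences and $S/T$ for the set of quotients with nonzero denominator. A set $S\subseteq \R$ has \emph{Assouad dimension $0$} if for every $\eta>0$ there is $C$ such that, whenever $0<r<R$, the part of $S$ in any interval of length $R$ can be covered by $C(R/r)^\eta$ intervals of length $r$.

\section{Facts about thin sets}

\noindent The existential sets are exactly the coordinate projections of zero sets of term functions. So they are $\sigma$-compact, and an existential set is thin if and only if it is meager. Hence finite unions of thin sets are thin. Existential sets are closed under finite intersections, products, fibers, and images and preimages under semialgebraic maps.

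\begin{fact}[Kuratowski-Ulam, {\cite[8.41]{kechris}}]\label{ku} A $\sigma$-compact set $X\subseteq\R^m\times\R^n$ is meager if and only if $X_a$ is meager for comeager many $a\in\R^m$.
\end{fact}

\begin{fact}[\cite{hm}]\label{hm} In an expansion of the real field that does not define $\Z$, let $S\subseteq\R$ be the image of a closed definable set under a continuous definable map. If $S$ has empty interior, then it has Assouad dimension $0$.
\end{fact}

\begin{fact}[\cite{ms}]\label{ms} An expansion of the real field by closed sets that is not o-minimal defines an open subset of $\R$ with infinitely many connected components.
\end{fact}

\noindent The boundary of such an open set is infinite, closed and nowhere dense. It becomes thin once its distance function is added to $\cF$.

The next fact is classical. Part (i) is the Hex Theorem \cite{gale} applied to a fine grid, and for part (ii) see \cite{maehara}.

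\begin{fact}\label{hex} Let the boundary of a closed rectangle $P$ be divided into four consecutive closed arcs $A_1,A_2,A_3,A_4$.
\begin{itemize}
\item[(i)] If $P$ is the union of relatively open sets $O_1$ and $O_2$, then $O_1$ contains a path from $A_1$ to $A_3$, or $O_2$ contains a path from $A_2$ to $A_4$.
\item[(ii)] Every path in $P$ from $A_1$ to $A_3$ meets every path in $P$ from $A_2$ to $A_4$.
\end{itemize}
\end{fact}

\noindent The last fact is needed only for Corollary \ref{alternation}. An expansion of an ordered field $K$ is \emph{definably complete} if every non-empty bounded definable subset of $K$ has a supremum.

\begin{fact}[{\cite[Theorem A]{fh}}]\label{fh} Suppose a definably complete expansion of an ordered field $K$ defines a discrete set $D\subseteq K^n$ and a function $g:K^n\to K$ such that $g(D)$ is somewhere dense. Then it defines a discrete subring of $K$ containing $1$.
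\end{fact}

\section{Proof of Theorems A and B}

Until the final proof of this section, we assume that some thin subset of $\R$ is infinite and that condition (iii) of Theorem A holds.

We first fix a thin set $N\subseteq\R_{>0}$ with infimum $0$. Take an infinite thin $S\subseteq\R$. If $S$ has an accumulation point $a$, let $N$ be the set of all $|s-a|$ with $s\in S\setminus\{a\}$. Otherwise $S$ is unbounded, and we let $N$ be the set of all $1/|s|$ with $s\in S\setminus\{0\}$. Note that $N^{-1}:=\{1/e : e\in N\}$ is thin and unbounded.

\begin{lem}\label{arith} If $S,T\subseteq\R$ are thin, then $S-T$ and $S/T$ are thin and nowhere dense. In particular, $S$ is nowhere dense.
\end{lem}
\begin{proof} Both sets are existential, so it suffices to show that they are nowhere dense. Suppose $S-T$ is dense in $(a-\delta,a+\delta)$. The set $U:=S\cup(T+a)$ is thin, and $U-U$ is dense in $(-\delta,\delta)$. Then $Q(U)$ is dense in $\R$, contradicting (iii).

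Now suppose $S/T$ is dense in $(a-\delta,a+\delta)$. By the first part, $S':=\delta^{-1}(S-aT)$ is thin. Hence so is $U:=S'\cup T\cup\{0\}$. The set $Q(U)$ contains $S'/T$, which is dense in $(-1,1)$. Since $Q(U)\setminus\{0\}$ is closed under inversion, $Q(U)$ is dense in $\R$. This again contradicts (iii).
\end{proof}

\begin{lem}\label{scale} Let $X\subseteq\R^n\times\R$ be thin. Then there is $c>0$ such that
$$
\{x\in\R^n \ : \ (x,ce)\in X \text{ for some } e\in N\}
$$
is thin.
\end{lem}
\begin{proof} Let $Y$ be the existential set of all $(x,c)$ such that $c>0$ and $(x,ce)\in X$ for some $e\in N$. By Fact \ref{ku}, $X_x$ is thin for comeager many $x$. For each such $x$, the set $Y_x\subseteq X_x/N$ is meager by Lemma \ref{arith}. Thus $Y$ is meager. Now apply Fact \ref{ku} with the two factors exchanged.
\end{proof}

\begin{defn} Let $B\subseteq\R^n$ and $p,q\in\R^n$. We say that $B$ \emph{separates} $p$ from $q$ if there is an open set $U\subseteq\R^n$ with
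$$
p\in U,\qquad q\notin\overline U,\qquad \bd(U)\subseteq B.
$$
We say that $B$ \emph{controls} a set $A\subseteq\R^n$ if it separates every point of $A$ from every point of $\R^n\setminus A$. A set is \emph{controlled} if some thin set controls it.
\end{defn}

\noindent Neither $U$ nor $A$ is required to be definable. Separation is symmetric in $p$ and $q$, as one sees by passing from $U$ to $\R^n\setminus\overline U$.

\begin{lem}\label{boundary} If $B$ controls $A$, then $\bd(A)\subseteq\overline B$.
\end{lem}
\begin{proof} A ball centered at a point of $\bd(A)$ contains some $p\in A$ and some $q\notin A$. Let $U$ witness that $B$ separates $p$ from $q$. The ball is connected, so it meets $\bd(U)\subseteq B$.
\end{proof}

\begin{lem}\label{basic} Controlled sets are closed under boolean operations, permutations of coordinates and products with $\R$. Every quantifier-free definable set is controlled.
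\end{lem}
\begin{proof} If $B$ controls $A$, then $B$ controls the complement of $A$, and $B\times\R$ controls $A\times\R$. If $B_i$ controls $A_i$ for $i=1,2$, then $B_1\cup B_2$ controls $A_1\cap A_2$. The case of permutations is clear.

It remains to control $\{f>0\}$ for a term function $f:\R^n\to\R$. The graph of $f$ is thin. So by Lemma \ref{scale} there is $c>0$ such that $B:=f^{-1}(cN)$ is thin. Suppose $f(p)>0\geq f(q)$, and take $e\in N$ with $ce<f(p)$. Then $\{f>ce\}$ witnesses that $B$ separates $p$ from $q$.
\end{proof}

\noindent We turn to projections. The next lemma says that the fibers of an open set cannot disappear along a path unless its boundary has short vertical chords above that path.

\begin{lem}\label{chord} Let $r,\eps>0$, let $U\subseteq\R^n\times(-r,r)$ be open, and let $\gamma:[0,1]\to\R^n$ be continuous. Suppose that $U_{\gamma(0)}$ contains an interval $[a,a+\eps]$ and that $\overline U$ is disjoint from $\{\gamma(1)\}\times\R$. Then there are $s\in[0,1]$ and $y\in\R$ such that
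$$
(\gamma(s),y)\in\bd(U)\quad\text{and}\quad(\gamma(s),y+\eps)\in\bd(U).
$$
\end{lem}
\begin{proof} Suppose not. Let $\tau(s,y):=(s,y+\eps)$ and
$$
K:=\{(s,y)\in[0,1]\times\R \ : \ (\gamma(s),y)\in\bd(U)\}.
$$
Then $K$ and $\tau(K)$ are disjoint compact sets. So $K$ has a relatively open neighborhood $O$ in $[0,1]\times\R$ that is disjoint from $\tau(O)$.

Let $P:=[0,1]\times[-r-1,r+1]$. We divide its boundary into four arcs. Let $A_1:=\{0\}\times[a,a+\eps]$, let $A_2$ and $A_4$ be the parts of the left edge above and below $A_1$, and let $A_3$ be the union of the other three edges. The map $(s,y)\mapsto(\gamma(s),y)$ sends $A_1$ into $U$ and $A_3$ into the complement of $U$. Hence every path in $P$ from $A_1$ to $A_3$ meets $K$. By Fact \ref{hex}(i), applied to $P\setminus K$ and $P\cap O$, there is a path $\alpha$ in $O$ from a point $(0,b)$ with $b\leq a$ to a point $(0,b')$ with $b'\geq a+\eps$.

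The path $\tau\circ\alpha$ lies in $\tau(O)$ and joins $(0,b+\eps)$ to $(0,b'+\eps)$. We have
$$
b<b+\eps\leq b'<b'+\eps.
$$
So the two paths either share an endpoint, or have alternating endpoints on the left edge of a rectangle that contains them both. In the second case they meet by Fact \ref{hex}(ii). This contradicts $O\cap\tau(O)=\emptyset$.
\end{proof}

\begin{prop}\label{project} Let $n\geq1$ and let $\pi:\R^n\times\R\to\R^n$ be the projection. If $A\subseteq\R^n\times\R$ is controlled, then so is $\pi(A)$.
\end{prop}
\begin{proof} Let $B$ be a thin set that controls $A$. After enlarging $B$, we can assume that it contains all $(x,y)$ with $|y|\in N^{-1}$. Put
$$
X:=\{(x,y'-y) \ : \ (x,y)\in B \text{ and } (x,y')\in B\}.
$$
For comeager many $x$ the fiber $B_x$ is thin, and then so is $X_x=B_x-B_x$ by Lemma \ref{arith}. Hence $X$ is thin by Fact \ref{ku}. By Lemma \ref{scale} there is $c>0$ such that
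$$
B':=\{x \ : \ (x,y)\in B \text{ and } (x,y+ce)\in B \text{ for some } y\in\R,\ e\in N\}
$$
is thin. We show that $B'$ controls $\pi(A)$. Let $p\in\pi(A)$ and $q\notin\pi(A)$. Take $a\in A_p$ and $r\in N^{-1}$ with $|a|<r$.\\

\noindent For each $b\in[-r,r]$ we have $(q,b)\notin A$. So there is an open set $U^b$ that contains $(p,a)$, has boundary in $B$, and does not have $(q,b)$ in its closure. By compactness there are $b_1,\dots,b_k$ such that no point of $\{q\}\times[-r,r]$ lies in the closures of all the $U^{b_i}$. Set
$$
U:=U^{b_1}\cap\dots\cap U^{b_k}\cap\big(\R^n\times(-r,r)\big).
$$
Then $U$ is an open neighborhood of $(p,a)$, its boundary is contained in $B$, and its closure is disjoint from $\{q\}\times\R$.\\

\noindent Since $\inf N=0$, there are $\eps\in cN$ and an open ball $V$ around $p$ such that $V\times[a,a+\eps]\subseteq U$. Let
$$
Z:=\{x \ : \ (x,y)\in\bd(U) \text{ and } (x,y+\eps)\in\bd(U) \text{ for some } y\in\R\}.
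$$
The set $Z$ is closed, because $\bd(U)$ is closed and bounded in the last coordinate. Moreover, $Z\subseteq B'$ and $q\notin Z$. Let $W$ be the connected component of $q$ in $\R^n\setminus Z$. It is open and path connected, and $\bd(W)\subseteq Z$. By Lemma \ref{chord}, every path from a point of $V$ to $q$ meets $Z$. Thus $V\cap W=\emptyset$, and so $p\notin\overline W$. Therefore $W$ witnesses that $B'$ separates $q$ from $p$.
\end{proof}

\begin{lem}\label{components} If $A\subseteq\R^n$ is controlled, then so is every union of connected components of $A$.
\end{lem}
\begin{proof} Let $B$ be a thin set that controls $A$. We can assume that $B$ contains all $x$ with $|x|\in N^{-1}$. Fix $p\in A$, and let $\mathcal U$ be the non-empty collection of bounded connected open sets that contain $p$ and have boundary in $B$. If $U\in\mathcal U$ and $U'$ is any open set containing $p$ with boundary in $B$, then the component of $p$ in $U\cap U'$ is in $\mathcal U$. In particular, $\mathcal U$ is directed downwards. Hence
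$$
K_p:=\bigcap_{U\in\mathcal U}\overline U
$$
is compact and connected. It also follows that $B$ separates $p$ from $q$ if and only if $q\notin K_p$. Thus $K_p\subseteq A$, and $K_p$ lies in the component of $p$ in $A$. So $B$ separates $p$ from every point outside that component.
\end{proof}

\begin{proof}[Proof of Theorems A and B] Assume (iii). By Lemma \ref{basic} and Proposition \ref{project}, the controlled sets are the definable sets of an expansion of $\cR$. By Lemma \ref{components}, every set definable in $\cR^\natural$ is controlled. Lemma \ref{boundary} now gives Theorem B. If $A\subseteq\R$ is definable and has empty interior, then $A\subseteq\bd(A)\subseteq\overline B$ for some thin $B\subseteq\R$. By Lemma \ref{arith}, $A$ is nowhere dense. Thus (iii) implies (iv).

If $\Z$ is definable, then so is the set of rationals. Hence (iv) implies (i). By Fact \ref{hm}, (i) implies (ii).

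Finally, assume (ii) and let $S\subseteq\R$ be thin. Since $S$ has Assouad dimension $0$, the set $S^4$ has Hausdorff dimension $0$. The set $Q(S)$ is the image of a subset of $S^4$ under a locally Lipschitz map, so it has empty interior. Hence $Q(S)$ is thin. By (ii) it has Assouad dimension $0$, and so it is not dense. This proves (iii).
\end{proof}

\begin{rem}\label{uniform} In Lemma \ref{basic} and Proposition \ref{project}, the only choices that enter the definition of the controlling set are the numbers $c$. So for every definable $A\subseteq\R^m\times\R^n$ there is an existential $B\subseteq\R^m\times\R^l\times\R^n$ with the following property: for each $a\in\R^m$ there is $c\in\R^l$ such that $B_{a,c}$ is thin and controls $A_a$.
\end{rem}

\section{Proof of Theorem C}

In this section we assume the hypotheses of Theorem C. Then partial derivatives of term functions are term functions. Khovanskii sets are existential and countable, and hence thin.

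\begin{lem}\label{rational} Let $T$ be a Khovanskii set and let $P_1,P_2$ be real polynomials in $k$ variables. Then $\{P_1(t)/P_2(t) : t\in T^k,\ P_2(t)\neq0\}$ is a Khovanskii set.
\end{lem}
\begin{proof} Let $T$ be given by $G$. Consider the system
$$
wP_2(z^1_1,\dots,z^k_1)-P_1(z^1_1,\dots,z^k_1)=0,\qquad G(z^1)=\dots=G(z^k)=0
$$
in the unknowns $(w,z^1,\dots,z^k)$. Its Jacobian determinant is the product of $P_2(z^1_1,\dots,z^k_1)$ and the numbers $\det G'(z^i)$.
\end{proof}

\noindent In particular, $Q(T)$ is a Khovanskii set whenever $T$ is. There is also a Khovanskii set $N\subseteq\R_{>0}$ with infimum $0$. To get it, take an infinite Khovanskii set and apply Lemma \ref{rational} to $(t-a)^3/(t-a)$ if the set has an accumulation point $a$, and to $1/t^2$ otherwise.

\begin{lem}\label{khov} Every thin set $S\subseteq\R$ is contained in the closure of a Khovanskii set.
\end{lem}
\begin{proof} Write $S=\{z_1 : F(z)=0\}$ for a term function $F:\R^m\to\R$. For $e\in N$ put
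$$
h_e(z):=z+e^{-1}F(z)\nabla F(z).
$$
Since $N$ is countable, Sard's Theorem gives $a\in\R^m$ that is a regular value of every $h_e$. Let $N$ be given by $G$, and let $T$ be the Khovanskii set given by the system
$$
w_1(z-a)+F(z)\nabla F(z)=0,\qquad G(w)=0
$$
in the unknowns $(z,w)$. At a point with $w_1=e\in N$, the Jacobian matrix is block triangular with diagonal blocks $e\,h_e'(z)$ and $G'(w)$. Hence $z_1\in T$ whenever $h_e(z)=a$ for some $e\in N$.

Let $x\in S$ and take a zero $z^0$ of $F$ with $z^0_1=x$. As $S$ has empty interior, there are $x_1,x_2\notin S$ arbitrarily close to $x$ with $x_1<x<x_2$. It suffices to show that $T$ meets $(x_1,x_2)$. Take $\rho>|z^0-a|$ and put
$$
C:=\{z \ : \ |z-a|\leq\rho,\ x_1\leq z_1\leq x_2\},\qquad \Phi_e(z):=|z-a|^2+e^{-1}F(z)^2.
$$
The function $F$ has no zero on the compact set of all $z\in C$ with $z_1\in\{x_1,x_2\}$. So for small $e\in N$ we have $\Phi_e\geq\rho^2$ on $\bd(C)$, while $\Phi_e(z^0)<\rho^2$. Then $\Phi_e$ attains its minimum on $C$ at an interior point $z$. The equation $\nabla\Phi_e(z)=0$ says that $h_e(z)=a$. Thus $z_1\in T\cap(x_1,x_2)$.
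\end{proof}

\begin{proof}[Proof of Theorem C] If some Khovanskii set is dense, then the first assertion is trivial, and $\Z$ is definable by Fact \ref{hm}. Suppose that none is dense. Let $S\subseteq\R$ be thin. By Lemma \ref{khov}, $S\subseteq\overline T$ for a Khovanskii set $T$. Then $Q(S)$ lies in the closure of the Khovanskii set $Q(T)$, and so it is not dense. By Theorem A, $\Z$ is not definable. The first assertion follows from Theorem B and Lemma \ref{khov}.
\end{proof}

\section{Consequences}

Following Miller \cite{tame}, we say that $\cR$ is \emph{d-minimal} if for every definable $A\subseteq\R^m\times\R$ there is $k$ such that every fiber $A_a$ has interior or is a union of $k$ discrete sets.

\begin{cor} Suppose that some thin subset of $\R$ is infinite.
\begin{itemize}
\item[(1)] Every definable subset of $\R$ has interior or is countable if and only if every thin subset of $\R$ has countable closure.
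\item[(2)] $\cR$ is d-minimal if and only if for every existential $B\subseteq\R^m\times\R$ there is $k$ such that the closure of every thin fiber $B_a$ is a union of $k$ discrete sets.
\end{itemize}
\end{cor}
\begin{proof} Under either of the two conditions on the right, every thin subset of $\R$ has countable closure. If $S\subseteq\R$ is thin, then $Q(S)$ is countable, hence thin, and hence not dense. So (iii) holds. A set with empty interior is contained in its boundary. The conditions on the left therefore follow from Theorem B in case (1), and from Remark \ref{uniform} and Lemma \ref{boundary} in case (2).

Under either of the two conditions on the left, the set of irrationals is not definable, and so neither is $\Z$. By Theorem A, the closure of a thin subset of $\R$ has empty interior. Now apply the condition on the left to these closures.
\end{proof}

\noindent By \cite{discrete}, two structures that do not define $\Z$ may define it together. The next corollary shows that this can always be seen from a single intersection.

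\begin{cor} Let $\cR_1$ and $\cR_2$ be expansions of the real field by closed sets, not both o-minimal. The structure that they generate defines $\Z$ if and only if there are closed sets $X_1,X_2\subseteq\R^n$, definable in $\cR_1$ and $\cR_2$ respectively, such that the projection of $X_1\cap X_2$ onto the first coordinate has empty interior and positive Assouad dimension.
\end{cor}
\begin{proof} Let $\cF$ consist of all continuous functions $\R^n\to\R$ that are definable in $\cR_1$ or in $\cR_2$. Then $\cR$ is the structure generated by $\cR_1$ and $\cR_2$. By Fact \ref{ms}, some thin subset of $\R$ is infinite. Introducing a new variable for each subterm shows that the existential subsets of $\R$ are exactly the projections of such intersections $X_1\cap X_2$. Apply Theorem A.
\end{proof}

\noindent The last consequence combines Theorem A with the dichotomy for definably complete fields.

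\begin{cor}\label{alternation} There is $k\in\N$, independent of $\cF$, with the following property. If some thin subset of $\R$ is infinite and $\cR$ defines $\Z$, then $\Z$ is defined in $\cR$ by a formula with at most $k$ alternations of quantifiers.
\end{cor}
\begin{proof} Add a predicate $D$ and a function symbol $g$, both of arity $8$, to the language of ordered rings. Consider the theory of definably complete ordered fields in which $D$ is discrete and $g(D)$ is dense. By Fact \ref{fh} and the compactness theorem, there is a finite list of formulas such that in every model one of them defines a discrete subring for suitable parameters. In $\R$ this subring is $\Z$. So it suffices to define such $D$ and $g$ in $\cR$ with a bounded number of alternations.

By Theorem A there is a thin set $S\subseteq\R$ such that $Q(S)$ is dense. Write $S=\{z_1 : F(z)=0\}$ for a term function $F$, and for $r>0$ put
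$$
S_r:=\{z_1 \ : \ F(z)=0,\ |z|\leq r\}.
$$
This is an existential family of compact nowhere dense sets that increases with $r$. We define $D$ and $g$ from it by one of two fixed constructions.

We first find an unbounded discrete set $E\subseteq\R_{>0}$. If some $S_r$ is infinite, let $E$ be the set of reciprocals of the lengths of the bounded components of $\R\setminus S_r$. Otherwise let $E$ be the set of positive numbers of the form $\inf\{r : x\in S_r\}$ with $x\in S$. In both cases $E$ is infinite and its bounded subsets are finite.

Let $M$ be the set of pairs $(r,u)$ such that $r\in E$ and $u$ is the midpoint of a component of $(-r-1,r+1)\setminus S_r$. Let $\ell(r,u)$ be the left endpoint of this component. Then $M$ is discrete. Since each $S_r$ is nowhere dense, $S$ is contained in the closure of $\ell(M)$. Hence $Q(\ell(M))$ is dense. Take $D:=M^4$, and put
$$
g(v_1,v_2,v_3,v_4):=\frac{\ell(v_1)-\ell(v_2)}{\ell(v_3)-\ell(v_4)}
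$$
where this is defined and $g:=0$ elsewhere.
\end{proof}

\end{document}
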